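\documentclass{article}
\usepackage{amsmath,amssymb,a4wide}
\numberwithin{equation}{section}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\statement}[2]{\begin{equation}\parbox{0.85\textwidth}{\bfseries #2}\label{#1}\end{equation}}

\begin{document}

\begin{center}
{\Large NAHM'S EQUATIONS, INVARIANT POLYNOMIALS\\[4pt] AND THE BERRY--ROBBINS PROBLEM}
\bigskip
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

While studying the link between spin and statistics, Berry and Robbins \cite{BR}
asked whether $n$ distinct points of $\R^3$ can be made to determine $n$ orthogonal
lines in $\C^n$, continuously, and so that relabelling the points relabels the
lines. Atiyah \cite{At} showed that they can. Atiyah and Bielawski \cite{AB} then
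posed and solved the problem for all compact Lie groups. This note gives a short,
finite-dimensional proof of their theorem.

Let $G$ be a compact connected Lie group of rank $r$, with Lie algebra $\g$. Let
$T$ be a maximal torus, $\h$ its Lie algebra and $W$ the Weyl group. A triple
$\tau\in\h^3=\h\otimes\R^3$ is \textbf{regular} if the vector $\alpha(\tau)\in\R^3$
is non-zero for every root $\alpha$. The regular triples form an open set
\[
X=\h^3-\Delta ,
\]
which is connected because $\Delta$ is a finite union of subspaces of codimension
$3$. For $G=U(n)$ it is the configuration space of $n$ points of $\R^3$. The group
$W$ acts on $X$ through $\h$, and $SU(2)$ acts by rotating $\R^3$. Let
$\rho:SU(2)\to G$ be the \textbf{regular} (or principal) homomorphism, which for
$U(n)$ is the irreducible representation on $\C^n$. The theorem is this.
\statement{main}{There is a smooth map $f:X\to G/T$ such that
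$f(w\tau)=f(\tau)w^{-1}$ and $f(u\tau)=\rho(u)f(\tau)$ for all $w\in W$ and
$u\in SU(2)$.}

In \cite{AB} the point $f(\tau)$ is read off from the limit at infinity of a
solution of Nahm's equations with a pole of type $\rho$. We use the same
definition. The difficulty is to show that this solution exists, is unique and
varies smoothly with $\tau$. In \cite{AB} this is drawn from the theory of
infinite-dimensional hyperk\"ahler quotients. The space of solutions is identified,
by work of Bielawski \cite{Bi} building on Donaldson \cite{Do} and Kronheimer
\cite{Kr1,Kr2}, with the intersection of a complex adjoint orbit and a Slodowy
slice, or with a resolution of it. More explicit candidates for $f$ have been
proposed for the classical groups \cite{At,AS,Ma}, but they depend on conjectures
of linear independence.

Our argument starts at the pole. There the conserved quantities of Nahm's equations
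determine a solution completely, so each $\tau$ singles out one solution for small
time. It remains to see that this solution survives for all time and converges. The
set of $\tau$ for which it does so is non-empty by an explicit formula, closed by a
monotonicity identity, and open by a count of dimensions. No gauge theory or complex
quotient is involved. Apart from elementary Lie theory we quote only the stable
manifold theorem and three classical facts about invariant polynomials.

In \S2 we recall the equations and their conserved quantities. In \S3 we construct
$f$ from three assertions about solutions, and these are proved in \S4.

\section{Nahm's Equations and Invariant Polynomials}

Fix an invariant inner product on $\g$ and put $E=\g\otimes\R^3$. For
$A=(A_1,A_2,A_3)\in E$ and $x\in\C^3$ write $A(x)=\sum x_jA_j\in\g^\C$. Nahm's
equations are
\begin{equation}
\dot A_i+[A_j,A_k]=0,\qquad (i,j,k)\ \text{a cyclic permutation of}\ (1,2,3).
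\label{nahm}
\end{equation}
They say that $\dot A=-\nabla\phi(A)$, where $\phi(A)=\langle A_1,[A_2,A_3]\rangle$,
and they are invariant under $G\times SO(3)$. Since $\phi$ is a homogeneous cubic,
every solution satisfies
\begin{equation}
\frac{d}{dt}\,\phi(A)=-|\dot A|^2,\qquad \frac{d}{dt}\,|A|^2=-6\,\phi(A).
\label{mono}
\end{equation}

The critical points of $\phi$ are the commuting triples, that is, the conjugates of
points of $\h^3$. If $\tau\in X$ then $\tau(x)$ is a regular element of $\h$ for
generic real $x$, so the stabilizer of $\tau$ in $G$ is $T$. Hence
\begin{equation}
G/T\times X\to E,\qquad (gT,\tau)\mapsto\Ad(g)\tau
\label{cover}
\end{equation}
is an immersion whose fibres are the orbits of $W$. It is proper onto its image
$C$. So $C$ is a submanifold, covered by \eqref{cover}, of dimension $N+3r$, where
\[
N=\dim\g-r
\]
is the number of roots.

Identify $\mathfrak{su}(2)$ with $(\R^3,\times)$. The derivative of $\rho$ is then
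a point $\sigma\in E$ with $\sigma_i=[\sigma_j,\sigma_k]$, and $\sigma/t$ solves
\eqref{nahm}. We say that a solution has a \textbf{regular pole} if
\begin{equation}
tA(t)\to\sigma\quad\text{as } t\downarrow 0 .
\label{pole}
\end{equation}
Let $Z=\{x\in\C^3: x\cdot x=0\}$ be the null cone. That $\rho$ is regular means
that, for non-zero $x\in Z$, the centralizer of the nilpotent element $\sigma(x)$
has dimension $r$. Equivalently, $\g^\C$ is a sum of exactly $r$ irreducible
representations of $SU(2)$. Each summand contributes at most $1$ to the dimension
of the centralizer of $\sigma_1$, and that dimension is at least $r$. It follows
that $\sigma_1$ is a regular element of $\g$ and that all the spins are integers.
In particular $\rho(-1)$ is central, and $SU(2)$ acts on $G/T$ through $SO(3)$.

Let $p_1,\dots,p_r$ be real homogeneous generators of the invariant polynomials on
$\g$, of degrees $d_1,\dots,d_r$. We need the following results of Chevalley and
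Kostant (see \cite{Ch,Ko}; the third is Theorem 9 of \cite{Ko}).
\begin{enumerate}
\item[(a)] $\sum(2d_i-1)=\dim\g$.
\item[(b)] The $p_i$ separate the orbits of $W$ in $\h^\C$.
\item[(c)] The differentials $dp_i$ are linearly independent at every element of
$\g^\C$ whose centralizer has dimension $r$.
\end{enumerate}
The real homogeneous polynomials of degree $d$ in $x$, restricted to $Z$, form a
vector space $B_d$ of dimension $2d+1$. Put $B=\bigoplus B_{d_i}$ and define
\[
\chi:E\to B,\qquad \chi(A)=\bigl(p_1(A(x)),\dots,p_r(A(x))\bigr)\big|_{x\in Z}.
\]
This map is $G$-invariant and $SO(3)$-equivariant. By (a),
\begin{equation}
\dim B=\dim\g+2r=N+3r .
\label{dim}
\end{equation}

\textbf{The value of $\chi$ is constant along every solution.} Indeed \eqref{nahm}
can be written $\dot A(x\times y)=[A(y),A(x)]$. A non-zero null vector $x$ lies in
$x^\perp$, which is the image of $y\mapsto x\times y$. Choosing $y$ with
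$x\times y=x$ we get $\dot A(x)=[A(y),A(x)]$, so each $p_i(A(x))$ is constant. For
$U(n)$ this is the familiar constancy of the spectral curve \cite{Hi}.

Finally we note that
\statement{sep}{a commuting triple $A$ with $\chi(A)=\chi(\tau)$, where
$\tau\in\h^3$, is conjugate to $\tau$.}
To see this we may assume $A\in\h^3$. By (b) the subspaces
$\{x\in\C^3:A(x)=w\tau(x)\}$, $w\in W$, cover $Z$. Finitely many planes cannot
cover $Z$, so one of these subspaces is $\C^3$.

The gradient flow viewpoint, the logarithmic change of time used in \S4 and the two
Hessians computed there go back to Kronheimer \cite{Kr1,Kr2}. Matching the free
parameters at a pole with conserved quantities is an idea from the Kowalevski
analysis of integrable systems (see \cite{Yo}). For $U(n)$, Nahm data are recovered
from their spectral curve by Hitchin's method \cite{Hi}, and Braden, Cherkis and
Quinones \cite{BCQ} use the spectral curve to construct the solutions on the
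half-line considered here. What we add is the continuity argument of the next
section, which treats all groups at once.

\section{The Main Construction}

The first assertion is that $\chi$ parametrizes the solutions with a regular pole.
\statement{germ}{For each $b\in B$ there is exactly one maximal solution $A^b(t)$,
$0<t<t_b\le\infty$, with a regular pole and with $\chi(A^b)=b$. The set
$\{(b,t):0<t<t_b\}$ is open, and $A^b(t)$ is smooth on it.}
For $\tau\in X$ write $A^\tau$ for $A^{\chi(\tau)}$. Call $\tau$ \textbf{good} if
$A^\tau$ is defined for all $t>0$ and converges, as $t\to\infty$, to a conjugate of
$\tau$. In that case define $f(\tau)\in G/T$ by
\begin{equation}
A^\tau(\infty)=\Ad(g)\tau,\qquad f(\tau)=gT .
\label{def}
\end{equation}
The other two assertions are:
\statement{closed}{A triple $\tau\in X$ is good if and only if
$\phi(A^\tau(t))\ge0$ throughout the interval on which $A^\tau$ is defined.}
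\statement{open}{The good triples form an open subset of $X$, on which $f$ is
smooth.}

Granting these, we prove \eqref{main}. By \eqref{germ} the condition that
$\phi(A^\tau(t))<0$ for some $t$ is open in $\tau$. So by \eqref{closed} the good
set is closed, and by \eqref{open} it is open. It is not empty, since the classical
solution
\begin{equation}
A(t)=\Bigl(\sigma_1\coth t,\ \frac{\sigma_2}{\sinh t},\ \frac{\sigma_3}{\sinh t}\Bigr)
\label{explicit}
\end{equation}
has a regular pole and converges to $(\sigma_1,0,0)$, which is conjugate to a point
of $X$. As $X$ is connected, \textbf{every regular triple is good}, and $f$ is a
smooth map on the whole of $X$.

Any solution with a regular pole which converges to a conjugate of $\tau$ has
$\chi=\chi(\tau)$, and so equals $A^\tau$. Both symmetries follow from this
uniqueness. Let $f(\tau)=gT$. If $n$ represents $w\in W$, then
$\Ad(g)\tau=\Ad(gn^{-1})(w\tau)$, so $A^{w\tau}=A^\tau$ and
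$f(w\tau)=f(\tau)w^{-1}$. If $u\in SU(2)$, then the transformation
\begin{equation}
\Ad(\rho(u))\otimes u
\label{action}
\end{equation}
of $E$ preserves \eqref{nahm} and fixes $\sigma$. It therefore carries $A^\tau$ to
a solution with a regular pole and with limit $\Ad(\rho(u)g)(u\tau)$. Hence
$f(u\tau)=\rho(u)f(\tau)$. This proves \eqref{main}.

We add two comments on the relation with \cite{AB}.
\begin{enumerate}
\item[(i)] We have shown that there is exactly one solution on $(0,\infty)$ with a
regular pole and with limit conjugate to $\tau$. This is the statement in
\cite{AB} that the moduli space $N(\rho,\tau)$ is a point, and our map is the same
as theirs.
\item[(ii)] For an arbitrary homomorphism $\rho$, formula \eqref{def} still maps
the set of pairs $(A,\tau)$, where $A$ has a pole of type $\rho$ and limit
conjugate to $\tau$, to $G/T$. The computation above shows that this map commutes
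with $W$ and $SU(2)$, and it clearly commutes with the centralizer of $\rho$. In
general $\tau$ no longer determines $A$. The hyperk\"ahler geometry of the
resulting fibres, described in \cite{AB}, is not needed for \eqref{main} and is not
treated here.
\end{enumerate}

\section{Analytic details}

We use the local stable manifold theorem in the following form (see
\cite[Theorem 9.1]{Fe} and the appendix to \cite{AuB}).

\begin{quote}
\emph{Let $F$ be a smooth function on a Euclidean space. Let $K$ be a submanifold
of critical points which is non-degenerate, meaning that at each of its points the
kernel of the Hessian is the tangent space of $K$. Let $q\in K$, and let $E^+$,
$E^0$, $E^-$ be the sums of the positive, zero and negative eigenspaces of the
Hessian at $q$. Then there are a submanifold $S$ through $q$, with
$T_qS=E^+\oplus E^0$, and a smooth map $\ell:S\to K$, whose differential at $q$ is
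the projection onto $E^0$, with these properties. The trajectory of $-\nabla F$
starting at any $y\in S$ converges to $\ell(y)$, and every trajectory converging to
$q$ lies in $S$ from some time on.}
\end{quote}

It will be applied once at each end of the half-line. Differentiating \eqref{nahm}
shows that the Hessian of $\phi$ at $A$ is
\begin{equation}
H_A=\sum_j\ad(A_j)\otimes R_j,\qquad R_jx=e_j\times x .
\label{hess}
\end{equation}

\medskip\noindent\textbf{Proof of \eqref{germ}.}
Put $t=e^{-s}$. Then $A(t)$ solves \eqref{nahm} exactly when $Y(s)=tA(t)$ solves
\[
\frac{dY}{ds}=-\nabla F(Y),\qquad F(Y)=\tfrac12|Y|^2-\phi(Y),
\]
and \eqref{pole} says that $Y(s)\to\sigma$ as $s\to\infty$. The orbit $G\sigma$
consists of critical points of $F$, and the Hessian of $F$ at $\sigma$ is
$1-H_\sigma$.

The action \eqref{action} has generators $J_j=\ad(\sigma_j)\otimes1+1\otimes R_j$,
and $-\sum J_j^2$ equals $k(k+1)$ on a representation of spin $k$. Let
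$V\subset\g^\C$ be an irreducible summand of spin $m$. Expanding $\sum J_j^2$, we
find that on the spin $k$ component of $V\otimes\C^3$
\[
1-H_\sigma=\tfrac12\bigl(k(k+1)-m(m+1)\bigr).
\]
Here $k=m+1$, $m$ or $m-1$, and only $k=1$ occurs if $m=0$. The kernel is thus
isomorphic to the sum of the non-trivial summands $V$. Its dimension is that of
$G\sigma$, so this orbit is non-degenerate. The positive space $E^+$ is the sum of
the components with $k=m+1$. There are $r$ of them, so by \eqref{dim}
\[
\dim E^+=\dim\g+2r=\dim B .
\]

We claim that $d\chi_\sigma:E^+\to B$ is an isomorphism. It commutes with $SU(2)$,
so it is enough to show that its complexification kills no highest weight vector.
Take the null vector $x_0=e_1+ie_2$ as the raising element of
$\mathfrak{sl}(2,\C)=\C^3$, so that $\bar x_0$ is the lowering element, and put
$n_+=\sigma(x_0)$, $n_-=\sigma(\bar x_0)$. The highest weight vectors in
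$E^+\otimes\C$ have the form $z\otimes x_0$ with $[n_+,z]=0$. Since
$x_0\cdot\bar x_0=2$, the value of $d\chi_\sigma(z\otimes x_0)$ at the point
$\bar x_0\in Z$ has components
\[
2\,(dp_i)_{n_-}(z),\qquad i=1,\dots,r .
\]
The common kernel of the $(dp_i)_{n_-}$ contains $[n_-,\g^\C]$, by invariance. Both
spaces have codimension $r$, by (c), so they are equal. But in a representation of
$\mathfrak{sl}(2,\C)$ the image of the lowering operator meets the kernel of the
raising operator only in $0$. So $d\chi_\sigma(z\otimes x_0)=0$ forces $z=0$, and
the claim follows.

Apply the stable manifold theorem to $F$ at $\sigma$. Near $\sigma$ the fibre
$\ell^{-1}(\sigma)$ is a submanifold tangent to $E^+$. By the claim, $\chi$ maps a
neighbourhood $D$ of $\sigma$ in this fibre diffeomorphically onto a neighbourhood
of $\chi(\sigma)=0$ in $B$. Let $\psi$ be the inverse map. Trajectories starting in
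$D$ converge to $\sigma$, and trajectories converging to $\sigma$ eventually stay
in $D$.

Given $b=(b_1,\dots,b_r)\in B$, put
$b_\varepsilon=(\varepsilon^{d_1}b_1,\dots,\varepsilon^{d_r}b_r)$, so that
$\chi(A)=b$ is equivalent to $\chi(\varepsilon A)=b_\varepsilon$. For small
$\varepsilon>0$ we have $b_\varepsilon\in\chi(D)$, and the solution of \eqref{nahm}
with
\begin{equation}
\varepsilon A(\varepsilon)=\psi(b_\varepsilon)
\label{initial}
\end{equation}
has a regular pole and $\chi(A)=b$. Conversely, any solution with these two
properties has $\varepsilon A(\varepsilon)\in D$ for all small $\varepsilon$. It
therefore satisfies \eqref{initial} for all small $\varepsilon$, which gives
uniqueness. A single $\varepsilon$ serves for all nearby $b$, so the rest of
\eqref{germ} is the smooth dependence of solutions on initial data. (As the
eigenvalues $m+1$ on $E^+$ are at least $1$, we even have $Y-\sigma=O(e^{-s})$, so
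that $A-\sigma/t$ is bounded near $0$.) \hfill$\square$

\medskip
Before proving the other two assertions we compute the Hessian of $\phi$ at
$\tau\in X$. By \eqref{hess}, $H_\tau$ vanishes on $\h^3$. On
$\g_\alpha\otimes\C^3$, where $\g_\alpha\subset\g^\C$ is a root space, it acts as
$x\mapsto i\,\alpha(\tau)\times x$, with eigenvalues $0$ and $\pm|\alpha(\tau)|$.
So its kernel has dimension $N+3r=\dim C$, and it has $N$ negative eigenvalues. By
$G$-invariance, \textbf{$C$ is a non-degenerate critical manifold of $\phi$, of
index $N$.}

\medskip\noindent\textbf{Proof of \eqref{closed}.}
Write $A=A^\tau$. If $\tau$ is good, then $\phi(A)$ is non-increasing and tends to
$\phi(\tau)=0$, so it is never negative.

Conversely, suppose that $\phi(A)\ge0$ throughout. By \eqref{mono}, $|A|$ is
non-increasing, so $A$ is defined for all $t>0$ and is bounded as $t\to\infty$. The
accumulation points of a bounded gradient trajectory are critical points. Here they
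are commuting triples with $\chi=\chi(\tau)$, so by \eqref{sep} they lie in the
compact orbit $G\tau\subset C$.

It remains to see that there is only one of them. Near $G\tau$, if $\delta$ denotes
the distance to $C$, then $\phi=O(\delta^2)$, while $|\nabla\phi|$ is at least a
positive multiple of $\delta$ by non-degeneracy. So $\phi(A)\le c|\dot A|^2$ for
some constant $c$ and all large $t$, and by \eqref{mono} $\phi(A)$ decays
exponentially. By Cauchy--Schwarz and \eqref{mono},
\[
\int_n^{n+1}|\dot A|\,dt\le\phi(A(n))^{1/2}.
\]
Thus the path $A(t)$, $t\ge1$, has finite length, and it converges.
\hfill$\square$

\medskip\noindent\textbf{Proof of \eqref{open}.}
Let $\tau_0$ be good, and put $b_0=\chi(\tau_0)$. Apply the stable manifold theorem
to $\phi$ at $A^{b_0}(\infty)\in C$. We obtain a submanifold $S\subset E$ of
codimension $N$, and a time $t_0$ such that $y_0=A^{b_0}(t_0)$ lies in $S$. Lifting
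$\ell$ through the covering \eqref{cover} near $y_0$, we get smooth maps $\gamma$
and $\theta$ from a neighbourhood of $y_0$ in $S$ to $G/T$ and to $X$, with
\[
\ell(y)=\Ad(\gamma(y))\,\theta(y),\qquad \theta(y_0)=\tau_0 .
\]
For $b$ near $b_0$ put $\Phi(b)=A^b(t_0)$. This is smooth by \eqref{germ}, and
since $\chi$ is conserved and $G$-invariant,
\begin{equation}
\chi(\Phi(b))=b,\qquad \chi(y)=\chi(\theta(y))\quad(y\in S).
\label{identities}
\end{equation}

These identities force $\Phi$ to be transverse to $S$ at $b_0$. Let $L\subset B$ be
the preimage of $T_{y_0}S$ under $d\Phi$. Differentiating \eqref{identities}, we
see that
\[
d\chi_{\tau_0}\circ d\theta\circ d\Phi\ \text{ is the identity on } L .
\]
So $d\theta\circ d\Phi:L\to\h^3$ is injective, and $\dim L\le3r$. But
$\dim B=N+3r$ by \eqref{dim}. Hence the map $B\to E/T_{y_0}S$ induced by $d\Phi$,
whose kernel is $L$, has rank at least $N$. It is therefore onto, and $\dim L=3r$.

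Consequently $M=\Phi^{-1}(S)$ is, near $b_0$, a submanifold with tangent space $L$,
and $\theta\circ\Phi:M\to X$ is a local diffeomorphism at $b_0$. Every $\tau$ near
$\tau_0$ thus has the form $\theta(\Phi(b))$ with $b\in M$ near $b_0$, and
\eqref{identities} gives $b=\chi(\tau)$. The solution $A^\tau=A^b$ passes through
the point $\Phi(b)\in S$, so it converges to $\Ad(\gamma(\Phi(b)))\tau$. Hence
$\tau$ is good, and near $\tau_0$
\[
f=\gamma\circ\Phi\circ\chi ,
\]
which is smooth. \hfill$\square$

\end{document}
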